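# Bose-Bose mixtures in a random potential: Disorder-induced mixing and phase diagram

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how a random potential affects the miscibility of a binary Bose gas in zero-temperature Gross-Pitaevskii theory, without assuming that the ground state is nearly uniform. A miscible mixture remains stable at every disorder strength, which rules out the disorder-driven phase separation predicted by Boudjemâa and Abbas. Disorder in fact favors mixing. In three dimensions we derive the exact weak-disorder phase diagram for arbitrary masses and a broad class of disorder correlations. The threshold moves into the region $g_{12}^2>g_1g_2$ by an explicit amount, beyond which a pure phase coexists with a saturated solution. In one and two dimensions we prove that arbitrarily weak disorder removes phase coexistence for every interspecies repulsion, unless the two species are exactly symmetric.

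## I. Introduction

The miscibility of two Bose-Einstein condensates is governed at mean-field level by the parameter $\Delta=g_1g_2/g_{12}^2$. A uniform mixture is stable for $\Delta>1$ and separates into pure components for $\Delta<1$ [1]. Near $\Delta=1$, small effects can change this picture. Thermal fluctuations can demix the gas [2], and Naidon and Petrov found that quantum fluctuations let a mixed phase coexist with a pure one [3]. Ali and Saito obtained such partial miscibility, variationally and numerically, from species-dependent periodic potentials [4].

Disorder is another controllable perturbation of ultracold gases [5]. Its leading effect on a single condensate is given by the Huang-Meng theory [6]. In spin systems, a random field can favor order perpendicular to itself, a mechanism also proposed for Raman-coupled condensates [7]. It also destroys phase coexistence in dimensions $d\le2$, as argued by Imry and Ma and proved by Aizenman and Wehr [8]. Dirr and Orlandi extended that proof to a scalar continuum functional [9].

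Boudjemâa and Abbas [10] studied a three-dimensional mixture in a common random potential by expanding the Gross-Pitaevskii (GP) equations to second order. They concluded that a mixture with $\Delta>1$ demixes above a critical disorder strength. This prediction recurs in later work [11], and a related Bogoliubov expansion has been applied to droplets [12]. The expansion of Ref. [10] diverges at $\Delta=1$ and gives complex results for $\Delta<1$. To our knowledge, the miscibility boundary in that region has not been determined.

Here we replace the expansion by bounds on the global energy minimum. We first show that the predicted instability never occurs. Our main result is the weak-disorder phase diagram in three dimensions. It gives the threshold $\Delta_c<1$, the compositions and volumes of the phases, and the limiting glassy fraction on both sides of the threshold. For equal masses and short-range disorder the threshold has the closed form (20). Finally, we prove that for $d\le2$ the ground state of an asymmetric mixture is unique at any nonzero disorder strength.

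Section II defines the model, and Sec. III bounds the compressibility. The equation of state is derived in Sec. IV and gives the miscibility conditions in Sec. V and the glassy fraction in Sec. VI. Section VII treats low dimensions, and Sec. VIII concludes.

## II. Model

Consider two condensates in the box $\Lambda_L=(-L,L)^d$, $d\le3$, with energy

$$
E[\Phi]=\int_{\Lambda_L}\Big[\sum_j\kappa_j|\nabla\Phi_j|^2+U\rho+\frac12\sum_{i,j}g_{ij}\rho_i\rho_j\Big]d\mathbf r. \tag{1}
$$

Here $\kappa_j=\hbar^2/2m_j$, $\rho_j=\Phi_j^2$, $\rho=\rho_1+\rho_2$ and $g_{jj}=g_j>0$. We write $G$ for the matrix $(g_{ij})$. Taking moduli does not raise the energy, so we may take $\Phi_j\ge0$.

Both species feel the same potential, as in Ref. [10]. Potentials $\alpha_jU$ with $\alpha_j>0$ are also covered: absorbing $\sqrt{\alpha_j}$ into $\Phi_j$ restores the form (1) and leaves $\Delta$ unchanged.

Until Sec. VII we impose hard walls and fix the mean densities $n_j>0$. The minimal energy per volume is $e_L(\mathbf n)$. Disorder averages are written $\langle\cdot\rangle$, spatial averages over $\Lambda_L$ are marked by a bar, and $\|u\|_p=(\overline{|u|^p})^{1/p}$. We abbreviate $\int_k=\int d^3k/(2\pi)^3$.

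We will use the pointwise inequality

$$
\big|\nabla\sqrt{u^2+v^2}\big|^2\le|\nabla u|^2+|\nabla v|^2 , \tag{2}
$$

which follows from the Cauchy-Schwarz inequality.

## III. Compressibility

By Eq. (2), the kinetic energy is convex in $(\rho_1,\rho_2)$. This fact underlies the standard uniqueness proofs for GP minimizers [13]. The potential energy is linear in the densities, and the interaction energy per volume is

$$
\tfrac12\,\mathbf n\cdot G\mathbf n+\tfrac12\,\overline{(\boldsymbol\rho-\mathbf n)\cdot G(\boldsymbol\rho-\mathbf n)} .
$$

For $\Delta\ge1$ the matrix $G$ is positive semidefinite, so the last term is convex in $\boldsymbol\rho$. Now take minimizers for $\mathbf n$ and $\mathbf n'$, and use a convex combination of their densities as a trial state. This proves the following.

**Result 1.** *For $\Delta\ge1$, any masses and any $U\in L^2(\Lambda_L)$, the function $e_L(\mathbf n)-\frac12\mathbf n\cdot G\mathbf n$ is convex. Wherever the derivatives exist, one has the matrix inequality*

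$$
(\partial\mu_i/\partial n_j)\ge G. \tag{3}
$$

Convexity survives disorder averaging, the limit $L\to\infty$, and the constant shifts of $\mu_j$ used to renormalize white noise. Coexistence of two phases would make the energy affine on a segment, which is impossible for $\Delta>1$.

In particular, the ${}^{87}$Rb mixture of Ref. [10] has $\Delta\simeq1.18$ and does not demix at the reported strength $R_1'=0.7$, or at any other. Any disorder-modified threshold must lie at $\Delta\le1$.

## IV. Equation of state

Let $d=3$ and $U=\varepsilon V$, where $V$ is a stationary, mixing random field of zero mean. Its spectral density $R(\mathbf k)$ is assumed to satisfy $0<\int_kR/k^2<\infty$. Then $\mathbf A=\nabla(\nabla^2)^{-1}V$ is stationary and $\nabla\cdot\mathbf A=V$. We also assume $\langle V^4+|\mathbf A|^4\rangle<\infty$. These conditions hold for Gaussian and speckle potentials with bounded, integrable spectra.

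We examine the neighborhood of the clean threshold by setting

$$
g_{12}=\sqrt{g_1g_2}\,(1+\lambda\varepsilon^2), \tag{4}
$$

with $\lambda$ real and fixed. Define

$$
s=\sqrt{g_1}\,n_1+\sqrt{g_2}\,n_2,\qquad x=\sqrt{g_1}\,n_1/s .
$$

At $\Delta=1$ the clean energy density is $s^2/2$, whatever the composition $x$. A phase with the same $s$ and composition $y\in[0,1]$ has densities

$$
n_1(y)=sy/\sqrt{g_1},\qquad n_2(y)=s(1-y)/\sqrt{g_2}.
$$

We introduce three affine functions of $y$,

$$
\nu=\sum_j\frac{n_j(y)}{\kappa_j},\qquad p=\sum_j\frac{\sqrt{g_j}\,n_j(y)}{\kappa_j},\qquad q=2\sum_j\frac{g_jn_j(y)}{\kappa_j},
$$

and set

$$
h(y)=-\int_k\frac{R}{k^2}\Big[\nu-\frac{2p^2}{k^2+q}\Big],\qquad f(y)=h(y)+\lambda s^2y(1-y). \tag{5}
$$

Let $f_c$ be the convex envelope of $f$ on $[0,1]$. We will show that $f_c(x)$ is the exact energy at order $\varepsilon^2$.

In Secs. IV-VI, "lim" means first $L\to\infty$ (upper and lower limits give the same final result) and then $\varepsilon\to0$. The symbol $o(1)$ refers to this limit. Statements hold for almost every realization, for small $\varepsilon$ and large $L$, with constants $c$ independent of both.

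Put $P=\sqrt{g_1}\rho_1+\sqrt{g_2}\rho_2$. Since $\overline P=s$,

$$
\mathcal E\equiv\frac{E}{|\Lambda_L|}-\frac{s^2}{2}=\mathcal E_0+\lambda\varepsilon^2\sqrt{g_1g_2}\;\overline{\rho_1\rho_2}, \tag{6}
$$

where

$$
\mathcal E_0=\sum_j\kappa_j\|\nabla\Phi_j\|_2^2+\varepsilon\,\overline{V\rho}+\tfrac12\|P-s\|_2^2 .
$$

### A. Upper bound

Fix $y$ and a smooth radial cutoff $0\le\chi(k)\le1$, compactly supported away from $k=0$. Define stationary fields $\psi_j$ by

$$
\psi_j(\mathbf k)=-\frac{\chi(k)}{\kappa_jk^2}\Big[1-\frac{2\sqrt{g_j}\,p}{k^2+q}\Big]V(\mathbf k).
$$

They have zero mean, and they and their gradients have finite fourth moments. The trial state

$$
\Phi_j=\sqrt{n_j(y)}\;\frac{|1+\varepsilon\psi_j|}{\sqrt{1+\varepsilon^2\langle\psi_j^2\rangle}}
$$

has mean densities $n_j(y)$. Up to $O(\varepsilon)$, its mean contribution to $\mathcal E_0/\varepsilon^2$ is

$$
\sum_jn_j(y)\big\langle\kappa_j|\nabla\psi_j|^2+2V\psi_j\big\rangle+2\Big\langle\Big(\sum_j\sqrt{g_j}\,n_j(y)\psi_j\Big)^2\Big\rangle
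=\int_k(\chi^2-2\chi)\frac{R}{k^2}\Big[\nu-\frac{2p^2}{k^2+q}\Big].
$$

This tends to $h(y)$ as $\chi\to1$. The last term of Eq. (6) contributes $\lambda s^2y(1-y)+O(\varepsilon)$.

Now write $x=\theta y_1+(1-\theta)y_2$, and fill two slabs of volume fractions $\theta$ and $1-\theta$ with the states for $y_1$ and $y_2$. Cut the fields off within unit distance of the slab boundaries and renormalize them. By the ergodic theorem, these two operations do not affect the energy per volume as $L\to\infty$. Optimizing over $y_1$ and $y_2$ shows that a minimizer obeys

$$
\mathcal E/\varepsilon^2\le f_c(x)+o(1). \tag{7}
$$

### B. Lower bound

Let $\Phi$ be any minimizer. Integration by parts gives $\overline{V\rho_j}=-2\,\overline{\Phi_j\mathbf A\cdot\nabla\Phi_j}$, so

$$
\varepsilon\,|\overline{V\rho_j}|\le\tfrac12\kappa_j\|\nabla\Phi_j\|_2^2+2\varepsilon^2\kappa_j^{-1}\|\mathbf A\|_4^2\|\rho_j\|_2 .
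$$

We also have $\|\rho_j\|_2\le c(s+\|P-s\|_2)$. Equations (6) and (7) therefore imply

$$
\|\nabla\Phi_j\|_2+\|P-s\|_2\le c\varepsilon. \tag{8}
$$

*Local composition.* The quantity $\Theta=\sqrt{g_1}\rho_1/\max(P,s)$ lies in $[0,1]$ and is a Lipschitz function of $(\Phi_1,\Phi_2)$. Checking the cases $P\ge s$ and $P<s$ gives $\sqrt{g_j}\,|\rho_j-n_j(\Theta)|\le|P-s|$.

Extend $\Theta$ by zero outside the box, and let $\xi$ be its convolution with a fixed smooth, compactly supported probability density. Then $0\le\xi\le1$ and $|\nabla\xi|\le c$. Equation (8) yields

$$
\|\rho_j-n_j(\xi)\|_2+\|\nabla\xi\|_2\le c\varepsilon,\qquad\|\nabla\xi\|_4\le c\sqrt\varepsilon. \tag{9}
$$

In particular, $\overline\xi=x+O(\varepsilon)$. The composition varies slowly, but it need not be close to a constant.

*A dual inequality.* Let $\mathbf C\in L^4$ be compactly supported in the box, with $\nabla\cdot\mathbf C\in L^2$. We use

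$$
\tfrac12(P-s)^2\ge\varepsilon(P-s)\nabla\cdot\mathbf C-\tfrac12\varepsilon^2(\nabla\cdot\mathbf C)^2 .
$$

After integration by parts, the terms of $\mathcal E_0$ that contain $\Phi_j$ become

$$
\kappa_j|\nabla\Phi_j|^2-2\varepsilon\Phi_j(\mathbf A+\sqrt{g_j}\,\mathbf C)\cdot\nabla\Phi_j .
$$

Completing the square gives, with no approximation,

$$
\frac{\mathcal E_0}{\varepsilon^2}\ge-\overline{\sum_j\frac{\rho_j}{\kappa_j}\big|\mathbf A+\sqrt{g_j}\,\mathbf C\big|^2+\frac12(\nabla\cdot\mathbf C)^2}. \tag{10}
$$

*Choice of $\mathbf C$.* We follow the corrector method of stochastic homogenization [14]. For constant $y$, define the stationary fields

$$
\mathbf C_y=-2p\,(q-\nabla^2)^{-1}\mathbf A,\qquad B_y=\nabla\cdot\mathbf C_y=-2p\,(q-\nabla^2)^{-1}V,
$$

$$
W_y=\sum_j\frac{n_j(y)}{\kappa_j}\big|\mathbf A+\sqrt{g_j}\,\mathbf C_y\big|^2+\frac12B_y^2 .
$$

In Fourier space,

$$
\langle W_y\rangle=\int_k\frac R{k^2}\Big[\nu-\frac{4p^2}{k^2+q}+\frac{k^2+q}{2}\,\frac{4p^2}{(k^2+q)^2}\Big]=-h(y). \tag{11}
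$$

The kernel of $(q-\nabla^2)^{-1}$ and its $y$ derivatives are integrable, uniformly in $y$. Using $\sup_y|u|\le|u(0)|+\int_0^1|\partial_yu|\,dy$, we see that the stationary field

$$
M=|\mathbf A|+\sup_y\big(|\mathbf C_y|+|\partial_y\mathbf C_y|+|B_y|+|\partial_yB_y|\big)
$$

has a finite fourth moment.

In Eq. (10) take $\mathbf C(\mathbf r)=\mathbf C_{\xi(\mathbf r)}(\mathbf r)$, cut off within unit distance of the walls. The wall layer contributes nothing as $L\to\infty$, by the Cauchy-Schwarz inequality and the ergodic theorem for $M^4$. In the bulk,

$$
\nabla\cdot\mathbf C=B_\xi+\nabla\xi\cdot\partial_y\mathbf C_y|_{y=\xi}.
$$

The last term has $L^2$ norm at most $\|\nabla\xi\|_4\|M\|_4\le c\sqrt\varepsilon$. Replacing $\rho_j$ by $n_j(\xi)$ in Eq. (10) and in $\overline{\rho_1\rho_2}$ costs at most $c\varepsilon$. Hence

$$
\mathcal E/\varepsilon^2\ge-\overline{W_\xi}+\lambda s^2\,\overline{\xi(1-\xi)}-o(1). \tag{12}
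$$

*Averaging.* Tile the box by cubes $Q$ of side $\ell$; the remainder is negligible as $L\to\infty$. Replace $\xi$ in each cube by its mean. Since $|\partial_yW_y|\le cM^2$, the Poincaré inequality and Eq. (9) show that $\overline{W_\xi+h(\xi)}$ changes by at most $c\ell\varepsilon$. Therefore

$$
\limsup_{L\to\infty}\big|\overline{W_\xi+h(\xi)}\big|\le c\ell\varepsilon+\Big\langle\sup_y\Big|\ell^{-3}\int_QW_y\,d\mathbf r+h(y)\Big|\Big\rangle .
$$

The last term vanishes as $\ell\to\infty$. For finitely many values of $y$ this is the ergodic theorem together with Eq. (11), and the bound on $\partial_yW_y$ controls the values in between. Choosing $\ell=\varepsilon^{-1/2}$ gives

$$
\mathcal E/\varepsilon^2\ge\overline{f(\xi)}-o(1). \tag{13}
$$

By Jensen's inequality, $\overline{f(\xi)}\ge f_c(\overline\xi)=f_c(x)+o(1)$. This matches Eq. (7).

**Result 2.** *For every real $\lambda$ and every choice of minimizers,*

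$$
\lim\frac{e_L(\mathbf n)-s^2/2}{\varepsilon^2}=\lim\overline{f(\xi)}=f_c(x). \tag{14}
$$

As a check, take one species and white noise, $\varepsilon^2R=R_0$. Apart from a term linear in $n$, Eq. (5) gives $\varepsilon^2h=R_0\sqrt{2g}\,n^{3/2}/(4\pi\kappa^{3/2})$, which is the Huang-Meng energy [6].

## V. Miscibility conditions

The phases follow from the tangent construction for $f$, as in Refs. [3,4]. Here it can be carried out exactly.

Label the species so that $m_1\sqrt{g_1}\ge m_2\sqrt{g_2}$, which makes $q(y)$ nondecreasing. Put $q_k(y)=k^2+q(y)$. Because $p$ and $q_k$ are affine, the combination

$$
p'q_k-pq'=\frac{s}{\kappa_1\kappa_2}\big[(\kappa_2-\kappa_1)k^2+2s(\sqrt{g_2}-\sqrt{g_1})\big]
$$

does not depend on $y$. The second divided difference of $p^2/q_k$ at $y_1,y_2,y_3$ equals the square of this combination divided by $q_k(y_1)q_k(y_2)q_k(y_3)$. The second divided difference of $f$ is therefore

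$$
f[y_1,y_2,y_3]=s^2\big[\Gamma(y_1,y_2,y_3)-\lambda\big], \tag{15}
$$

where

$$
\Gamma(y_1,y_2,y_3)=\frac{2}{\kappa_1^2\kappa_2^2}\int_k\frac{R}{k^2}\,\frac{\big[(\kappa_2-\kappa_1)k^2+2s(\sqrt{g_2}-\sqrt{g_1})\big]^2}{q_k(y_1)\,q_k(y_2)\,q_k(y_3)} . \tag{16}
$$

The function $\Gamma$ is either constant or strictly decreasing in each argument. Define

$$
\lambda_c(x)=\Gamma(x,x,1). \tag{17}
$$

Suppose first that $\lambda<\lambda_c(x)$, and let $T$ be the tangent to $f$ at $x$. By Eq. (15),

$$
f(y)-T(y)=s^2(y-x)^2[\Gamma(x,x,y)-\lambda]\ge s^2[\lambda_c(x)-\lambda](y-x)^2 .
$$

Thus $f_c(x)=T(x)$, and Eq. (14) gives $\lim\overline{(f-T)(\xi)}=0$. It follows that $\|\xi-x\|_2\to0$.

Suppose next that $\lambda>\lambda_c(x)$, and set

$$
x_*=\min\{y\in[0,1]:\lambda_c(y)\le\lambda\}<x. \tag{18}
$$

Let $T$ now be the line that meets $f$ at $x_*$ and at $1$. Then

$$
f(y)-T(y)=s^2(y-x_*)(y-1)[\Gamma(x_*,y,1)-\lambda].
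$$

If $x_*>0$, then $\lambda_c(x_*)=\lambda$ and the bracket has the sign of $x_*-y$. If $x_*=0$, the bracket is negative for $0<y<1$. In both cases $f>T$ except at $x_*$ and $1$.

Again $f_c(x)=T(x)$ and $\lim\overline{(f-T)(\xi)}=0$, so $\xi$ concentrates on these two values. Their weights are fixed by $\overline\xi\to x$. Equation (9) transfers both conclusions to the densities.

**Result 3.** *In the weak-disorder limit, every minimizer has the following structure.*

*(i) If $\lambda<\lambda_c(x)$, it is mixed: $\lim\|\rho_j-n_j\|_2=0$.*

*(ii) If $\lambda>\lambda_c(x)$, it is separated. The spatial distribution of $(\rho_1,\rho_2)$ converges to two values. Pure species 1, with densities $n_j(1)$, fills the volume fraction $v=(x-x_*)/(1-x_*)$. The rest has densities $n_j(x_*)$.*

*The threshold is*

$$
\Delta_c=1-2\varepsilon^2\lambda_c(x)+o(\varepsilon^2), \tag{19}
$$

*and $\lambda_c(x)>0$ unless $m_1=m_2$ and $g_1=g_2$.*

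Disorder therefore enlarges the miscible region of every asymmetric mixture. For $\lambda_c(1)<\lambda<\lambda_c(0)$, species 1 dissolves in species 2 up to the concentration $x_*$, while species 2 does not dissolve in species 1. Complete separation sets in at $\lambda=\lambda_c(0)$. The mechanism resembles random-field-induced order [7]: a mixed state screens the potential better than the separated one, since its composition can also respond.

We now specialize to the setting of Ref. [10], namely $\kappa_1=\kappa_2=\kappa$ and white noise. The integral (16) converges for constant $R$. We can therefore send the correlation length to zero in the coefficient $\lambda_c$, with $\varepsilon^2R\to R_0$. We use

$$
\int_k\frac{1}{k^2(k^2+\alpha^2)^2(k^2+\beta^2)}=\frac{2\alpha+\beta}{8\pi\alpha^3\beta(\alpha+\beta)^2},
$$

with $\alpha^2=q(x)$ and $\beta^2=q(1)$. To first order in $R_0$,

$$
\boxed{\;\Delta_c=1-4\eta\Big(1-\sqrt{a_2/a_1}\Big)^2\frac{1+2t}{t^3(1+t)^2}\;} \tag{20}
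$$

where $a_1\ge a_2$ are the scattering lengths and

$$
\mu_1=g_1n_1+\sqrt{g_1g_2}\,n_2,\qquad t^2=\frac{g_1n_1+g_2n_2}{\mu_1},\qquad\eta=\frac{R_0}{8\sqrt2\,\pi\kappa^{3/2}\sqrt{\mu_1}} .
$$

The parameter $\eta$ is the Huang-Meng depletion of pure species 1 at chemical potential $\mu_1$.

For the ${}^{87}$Rb parameters of Ref. [10] ($a_1=100.4\,a_0$, $a_2=95.44\,a_0$, $n_1/n_2=1.5$), Eq. (20) gives $1-\Delta_c\simeq1.9\times10^{-3}\eta$. The shift is small because that mixture is almost symmetric. For $a_2/a_1=1/4$ it ranges from $0.75\eta$ at $x\to1$ to $2.34\eta$ at $x\to0$.

## VI. Glassy fraction

The glassy density is the variance of the wavefunction, $n_{Rj}=\overline{\Phi_j^2}-(\overline{\Phi_j})^2$. Its second-order expression in Ref. [10] diverges at $\Delta=1$.

Equation (9) and the inequality $|\sqrt u-\sqrt{u'}|^2\le|u-u'|$ give $\|\Phi_j-\sqrt{n_j(\xi)}\|_2\to0$. Result 3 then yields

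$$
\lim n_{Rj}=\begin{cases}0,&\lambda<\lambda_c(x),\\[2pt] v(1-v)\Big[\sqrt{n_j(1)}-\sqrt{n_j(x_*)}\Big]^2,&\lambda>\lambda_c(x).\end{cases} \tag{21}
$$

For an asymmetric mixture, the divergence at $\Delta=1$ is thus an artifact of the expansion. The glassy fraction stays small down to $\Delta_c$, where it becomes an order parameter for demixing.

## VII. Low-dimensional mixtures

For $d=1,2$ the integral (16) is generally infrared divergent, which suggests that no threshold remains. We now prove this without any smallness assumption.

Let $U=F(Z)$ with $Z=w*\zeta$, where $\zeta$ is a real Gaussian white noise with finitely many components. We assume:

- $w$ is smooth, even and compactly supported, and its Fourier transform has no zeros;
- $F$ is $C^1$, both $F$ and $\nabla F$ are polynomially bounded, and $\nabla F\ne0$ almost everywhere.

Examples are a Gaussian potential $F=\varepsilon Z$ and a speckle-type potential $F=\varepsilon(Z_1^2+Z_2^2)$, with any $\varepsilon\ne0$.

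Fix $\mu_1,\mu_2$ and put $\Omega=E-\sum_j\mu_j\int\rho_j$. An *infinite-volume ground state* is a nonnegative pair $\Phi$ on $\mathbb R^d$ that minimizes $\Omega$ in every box, given its own boundary values. Coexisting phases would be distinct ground states.

**Result 4.** *Let $d\le2$ and $g_{12}\ge0$. If $(m_1,g_1,\mu_1)\ne(m_2,g_2,\mu_2)$, the infinite-volume ground state is almost surely unique.*

We follow the Aizenman-Wehr strategy [8], with extremal minimizers as in Ref. [9] and a Gaussian shift as in Ref. [15]. There is an additional obstacle here. The potential couples only to the total density, which need not distinguish two phases. We therefore show that the total densities agree at every point, and then recover the composition from the GP equations.

### A. Extremal states

Minimizers solve

$$
\kappa_j\nabla^2\Phi_j=\Big(U-\mu_j+\sum_ig_{ji}\rho_i\Big)\Phi_j. \tag{22}
$$

If Eq. (22) holds on the unit ball around $\mathbf r$, then

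$$
\rho_j(\mathbf r)\le K(\mathbf r)\equiv c\Big[1+\sup_{|\mathbf r'-\mathbf r|\le1}|U(\mathbf r')|\Big]. \tag{23}
$$

To see this, take the Keller-Osserman barrier [16] $b(\mathbf r')=\sqrt{K(\mathbf r)}/(1-|\mathbf r'-\mathbf r|^2)$. For large $c$ it satisfies $\kappa_j\nabla^2b/b\le g_jb^2-|U|-|\mu_j|$. At a positive maximum of $\Phi_j/b$ one has $\nabla^2\Phi_j/\Phi_j\le\nabla^2b/b$, and Eq. (22) then forces $\Phi_j\le b$.

The field $K$ has all moments, so $\sup_{\Lambda_N}K=o(N)$ almost surely. Elliptic estimates give similar bounds on $\nabla\Phi_j$.

Write $\Phi\succeq\Phi'$ if $\Phi_1\ge\Phi_1'$ and $\Phi_2\le\Phi_2'$. Let $\vee$ and $\wedge$ be the pointwise maximum and minimum for this order. Since $g_{12}\ge0$,

$$
\Omega[\Phi\vee\Phi']+\Omega[\Phi\wedge\Phi']\le\Omega[\Phi]+\Omega[\Phi']. \tag{24}
$$

The minimizers with given boundary values therefore form a compact set closed under $\vee$ and $\wedge$, which has a largest and a smallest element. In $\Lambda_N$, let $\Phi^{+,N}$ be the largest minimizer with boundary values $(N,0)$. Let $\Phi^{-,N}$ be the smallest one with boundary values $(0,N)$. Denote their energies by $\Omega^\pm_N(U)$.

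For large $N$, Eq. (23) places the values on $\partial\Lambda_N$ of any minimizer $\Phi$ in a larger box between $(0,N)$ and $(N,0)$. By Eq. (24), $\Phi\vee\Phi^{+,N}$ is then a minimizer with boundary values $(N,0)$. Hence $\Phi\preceq\Phi^{+,N}$, and likewise $\Phi\succeq\Phi^{-,N}$.

It follows that $\Phi^{\pm,N}$ converge monotonically, and locally in $C^1$, to ground states $\Phi^\pm$. Every ground state lies between these two. They are thus translation-covariant functions of $U$, and so are stationary and ergodic. It remains to prove $\Phi^+=\Phi^-$.

### B. Total density

Let $U_\tau$, $0\le\tau\le\tau_1$, be a $C^1$ family of potentials that coincide outside $\Lambda_L$. The minimum $\Omega_N^\pm(U_\tau)$ is Lipschitz in $\tau$. Wherever it is differentiable, its derivative is $\int(\partial_\tau U_\tau)\rho^{\pm,N}$. Dominated convergence gives

$$
D\equiv\lim_{N\to\infty}\big[\Omega_N^+(U_\tau)-\Omega_N^-(U_\tau)\big]_{\tau=0}^{\tau=\tau_1}
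=\int_0^{\tau_1}\!d\tau\int(\partial_\tau U_\tau)\,(\rho^+-\rho^-)[U_\tau]\,d\mathbf r. \tag{25}
$$

This quantity is bounded by a surface term. Let $\Phi$ be the $+$ minimizer for $U_0$ and $\Phi'$ the $-$ minimizer for $U_{\tau_1}$. Choose smooth functions with $\chi^2+\tilde\chi^2=1$, such that $\chi=1$ on $\Lambda_{L+1}$ and $\chi=0$ outside $\Lambda_{L+2}$. Exchange the interiors by using the trial states

$$
\sqrt{\chi^2\Phi_j'^2+\tilde\chi^2\Phi_j^2}\ \ \text{for }(+,U_{\tau_1}),\qquad\sqrt{\chi^2\Phi_j^2+\tilde\chi^2\Phi_j'^2}\ \ \text{for }(-,U_0).
$$

The sum of the terms linear in the densities is unchanged. By Eqs. (2) and (23), the kinetic and interaction energies increase by at most $c\int K^2$ over the layer $\Lambda_{L+2}\setminus\Lambda_{L+1}$. Interchanging $U_0$ and $U_{\tau_1}$ gives the bound of opposite sign. For $U_0=U$ we obtain

$$
\langle|D|\rangle\le cL^{d-1}, \tag{26}
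$$

with $c$ independent of how $U$ is modified inside $\Lambda_L$.

Define the stationary fields $X=\nabla F(Z)\,(\rho^+-\rho^-)$ and $Y=w*X$. Fix radii $r_0<r_1$. Let $u$ be a smooth function supported in $|\mathbf r|<r_0$, and let $\beta$, with $|\beta|\le1$, be a function of the noise in the shell $r_0<|\mathbf r|<r_1$. We claim that

$$
I\equiv\Big\langle\beta\int u\cdot Y\Big\rangle=0 .
$$

Let $u_z$ and $\beta_z$ be the translates of $u$ and $\beta$ to the points $z\in2r_1\mathbb Z^d$. Keep only the points for which $w*u_z$ is supported in $\Lambda_L$. Their number $\mathcal N$ grows as $L^d$. For a fixed $\omega>0$, shift the noise to

$$
\zeta_\tau=\zeta+\tau\sum_z\beta_zu_z,\qquad0\le\tau\le\tau_1=\omega/\sqrt{\mathcal N}.
$$

The shift does not alter any $\beta_z$. Conditionally on the noise outside the small balls, it is deterministic. By the Cameron-Martin formula, the law of $\zeta_\tau$ has a density $J_\tau$ with respect to that of $\zeta$, and $\langle J_\tau^2\rangle\le\exp(\omega^2\int|u|^2)$. Equation (25) becomes

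$$
\langle D\rangle=\mathcal N\int_0^{\tau_1}d\tau\,\Big\langle J_\tau\,\frac1{\mathcal N}\sum_z\beta_z\int u_z\cdot Y\Big\rangle .
$$

The average over $z$ converges to $I$ in mean square. Since $\langle J_\tau\rangle=1$ and $\langle J_\tau^2\rangle$ is bounded,

$$
\langle D\rangle/\sqrt{\mathcal N}\to\omega I\qquad(L\to\infty).
$$

For $d\le2$, Eq. (26) bounds the left side by a constant independent of $\omega$. As $\omega$ is arbitrary, $I=0$.

The field $Y$ is continuous, so concentrating $u$ at the origin gives $\langle\beta Y(0)\rangle=0$. As $r_0\to0$ and $r_1\to\infty$, the shells generate the whole $\sigma$-algebra of the noise. Hence $Y=0$.

The spectral measure of $Y$ is $|w(\mathbf k)|^2$ times that of $X$, so $X=0$. Finally, $\nabla F(Z)\ne0$ almost surely at each point. By continuity,

$$
\rho^+(\mathbf r)=\rho^-(\mathbf r)\quad\text{for all }\mathbf r. \tag{27}
$$

### C. Composition

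By Eq. (27) and the ordering, we can write

$$
\psi^2=\rho_1^+-\rho_1^-=\rho_2^--\rho_2^+\ge0 .
$$

Suppose that $\psi\not\equiv0$ with positive probability, and hence almost surely. The strong maximum principle gives $\Phi_1^+>0$ and $\Phi_2^->0$ everywhere.

Put $\sigma_1=\Phi_1^-/\Phi_1^+\in[0,1]$ and $\mathbf j=\rho_1^+\nabla\sigma_1=\Phi_1^+\nabla\Phi_1^--\Phi_1^-\nabla\Phi_1^+$. Equation (22) gives

$$
\kappa_1\nabla\cdot\mathbf j=(g_{12}-g_1)\,\sigma_1\rho_1^+\psi^2 .
$$

The right side has a fixed sign, and the divergence of a stationary integrable field has zero mean. Both sides therefore vanish. The same argument applies to $\nabla\cdot(\sigma_1\mathbf j)=\rho_1^+|\nabla\sigma_1|^2$ and shows that $\sigma_1$ is constant.

Repeating this for $\sigma_2=\Phi_2^+/\Phi_2^-$, we find constants $\sigma_j\in[0,1)$ with

$$
(g_{12}-g_j)\,\sigma_j=0. \tag{28}
$$

All four wavefunctions are now constant multiples of $\psi>0$. The equations for $\Phi_1^+$ and $\Phi_2^-$ read

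$$
\kappa_j\frac{\nabla^2\psi}{\psi}=U-\mu_j+\gamma_j\psi^2,\qquad
\gamma_j=\frac{g_j}{1-\sigma_j^2}+\frac{g_{12}\,\sigma_{3-j}^2}{1-\sigma_{3-j}^2}. \tag{29}
$$

Equation (28) implies $\gamma_1-\gamma_2=g_1-g_2$. Subtracting the two equations eliminates the disorder:

$$
(\kappa_1-\kappa_2)\frac{\nabla^2\psi}{\psi}=(g_1-g_2)\psi^2-(\mu_1-\mu_2). \tag{30}
$$

If $\kappa_1=\kappa_2$, the hypothesis $(g_1,\mu_1)\ne(g_2,\mu_2)$ makes Eq. (30) either impossible or forces $\psi$ to be constant. In the latter case $U$ is constant by Eq. (29), a contradiction.

If $\kappa_1\ne\kappa_2$, Eq. (30) is an elliptic equation with a polynomial nonlinearity, so its classical solutions are real analytic [17]. By Eq. (29), $U$ is then almost surely analytic. Resample the noise outside a ball large enough that $U$ is unchanged near the origin. The old and new potentials are both analytic, so they agree everywhere. Far from the ball they are independent and nondeterministic, which is again a contradiction.

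Hence $\psi\equiv0$ and $\Phi^+=\Phi^-$, which proves Result 4.

By Eq. (23), ground states at nearby chemical potentials converge locally to the unique one. For $(m_1,g_1)\ne(m_2,g_2)$, the mean densities are therefore continuous in $(\mu_1,\mu_2)$, and there is no miscibility gap. Finite domains may still form, as in the Imry-Ma picture.

The exception in Result 4 is necessary. Take identical parameters with $g_{12}\ge g_1=g_2$, and let $\Phi_0$ be a one-component ground state, which is nonzero for $\mu>\langle U\rangle$. By Eq. (2), both $(\Phi_0,0)$ and $(0,\Phi_0)$ are ground states.

## VIII. Conclusions

Within GP theory, a common random potential promotes the mixing of two condensates. It cannot demix a gas with $\Delta>1$. In three dimensions, weak disorder lowers the threshold to Eq. (19), or Eq. (20) for white noise and equal masses, and can open a window of one-sided solubility. In one and two dimensions, the Gaussian and speckle-type potentials of Sec. VII remove phase coexistence for all asymmetric mixtures.

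Results 1 and 4 hold at any disorder strength. Results 2 and 3 are exact in the weak-disorder limit, taken after the thermodynamic limit and before the white-noise limit. We have not proved that the three-dimensional transition is a sharp singularity at fixed $\varepsilon$, and we have not computed the superfluid density near it. Quantum fluctuations, omitted here, shift the threshold at relative order $\sqrt{na^3}$ [3]. Their competition with the shift (20) is a natural next problem.
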